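\documentclass[twocolumn,amsmath,amssymb]{revtex4}
\usepackage{dsfont}

\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\id}{\mathds{1}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\polylog}{\mathrm{polylog}}
\newcommand{\re}{\mathrm{Re}}

\begin{document}

\title{Exact query-optimal quantum circuits for arbitrary sparse unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
A unitary with at most $d$ nonzero entries in each row and column
cannot in general be applied with fewer than order $\sqrt{d}$ queries
to its entries. Recent algorithms attain this bound at constant error,
but their cost grows as the error shrinks, and the known exact method
takes order $d$ queries. We show that $O(\sqrt{d})$ queries suffice to
implement any such unitary exactly. The query complexity is therefore
$\Theta(\sqrt{d})$ at every precision. On $n$ qubits, error $\epsilon$
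is reached with $O(\sqrt{d}\,[n+\polylog(d/\epsilon)])$ additional
gates. As a special case, every $N \times N$ unitary can be applied
without error using $O(\sqrt{N})$ queries. We also obtain tight bounds
for products of sparse unitaries, and for block encodings of a sparse
unitary at every normalization.
\end{abstract}

\maketitle

\section{Quantum Algorithm}
\label{algorithm}

We call an $N \times N$ matrix $U$ $d$-sparse if no row or column has
more than $d$ nonzero entries. We take $N=2^n$ and, as in
\cite{Berry_Childs, Low, BRSL}, suppose that $U$ is presented by the
oracles
\begin{align*}
O_U \ket{i,j}\ket{z} &= \ket{i,j}\ket{z \oplus U_{ij}}, \\
O_C \ket{l,j} &= \ket{\pi_j(l),j}, \\
O_R \ket{i,l} &= \ket{i,\rho_i(l)}.
\end{align*}
Here $\pi_j$ and $\rho_i$ are permutations of $\{0,\ldots,N-1\}$. The
first $d$ values of $\pi_j$ include the positions of all nonzero
entries in column $j$, and the first $d$ values of $\rho_i$ do the
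same for row $i$. A query is one use of an oracle or its inverse. In
counting queries we follow the usual conventions: the string returned
by $O_U$ specifies $U_{ij}$ exactly, and any gates independent of $U$
may be used between queries. Rounded entries and gate counts are
treated in appendix \ref{precision}.

Jordan and Wocjan \cite{Jordan_Wocjan} showed that a $d$-sparse
unitary can be implemented to error $\epsilon$ at cost
$\poly(n,d,1/\epsilon)$, by simulating the Hamiltonian
\begin{equation}
\label{dilation}
H = \left[ \begin{array}{cc} 0 & U \\ U^\dag & 0 \end{array} \right]
\end{equation}
for time $\pi/2$. For $d=N$, Berry and Childs \cite{Berry_Childs}
reduced the number of queries to about $d^{2/3}/\epsilon^{1/3}$,
observed that unstructured search gives a lower bound of
$\Omega(\sqrt{d})$, and asked whether it can be met. Low \cite{Low}
obtained $\sqrt{d}\,(d/\epsilon)^{o(1)}$. The question was recently
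settled at constant error. Writing $L=\log(1/\epsilon)$, Bravo-Prieto,
Harrow, and Kothari \cite{BPHK} achieve $O(\sqrt{d}\,L)$ queries, and
the simulation algorithms of \cite{Li_Wang, Low_MQSP, BRSL} achieve
$O(\sqrt{dL}+L)$. The sharpest result we know of is due to Berry,
Rawat, Simon, and Low \cite{BRSL}. Applied to equation \ref{dilation},
it uses
\begin{equation}
\label{previous}
O(\sqrt{dr}+r), \qquad r = \frac{L}{\log(e+L)},
\end{equation}
queries. They also prove a matching lower bound for simulating general
sparse Hamiltonians with rows of bounded Euclidean norm, so no better
simulator for that class can improve equation \ref{previous}. For
$\epsilon=0$ one can amplify the standard block encoding of $U/d$
\cite{GSLW, BCCKS}, which takes $O(d)$ queries.

In contrast, a single column of $U$ can be prepared exactly with
$O(\sqrt{d})$ queries, because its norm is known in advance
\cite{Grover_states, BHMT}. One may therefore ask whether the whole
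unitary can be applied exactly at the same cost. We show that it can.
\emph{For every $n$ and $d \leq 2^n$ there is a circuit $\mathcal{A}$,
making $O(\sqrt{d})$ queries, such that
\begin{equation}
\label{main}
\mathcal{A} \ket{0} \ket{\psi} = \ket{0}\, U \ket{\psi}
\end{equation}
for every $d$-sparse unitary $U$ and every state $\ket{\psi}$. For
$0<\epsilon\leq 1/2$, the same number of queries, to entries with
$O(\log(d/\epsilon))$ bits of precision, and
$O(\sqrt{d}\,[n+\polylog(d/\epsilon)])$ one- and two-qubit gates
suffice to satisfy equation \ref{main} to within $\epsilon$ in norm.}

We work with two $n$-qubit registers, whose basis states $\ket{i,j}$
label the entries of $U$. Define two isometries and a diagonal matrix
by
\begin{align*}
C\ket{j} &= \frac{1}{\sqrt{d}} \sum_{l=0}^{d-1} \ket{\pi_j(l),j}, \\
R\ket{i} &= \frac{1}{\sqrt{d}} \sum_{l=0}^{d-1} \ket{i,\rho_i(l)}, \\
D\ket{i,j} &= U_{ij} \ket{i,j}.
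\end{align*}
Each of $C$ and $R$ takes one query. Hence, with $\Pi_C = CC^\dag$ and
$\Pi_R = RR^\dag$, each of the reflections $2\Pi_C-\id$ and
$2\Pi_R-\id$ takes two. Every nonzero entry is listed in both its row
and its column, and all rows and columns are unit vectors, so
\begin{equation}
\label{moments}
R^\dag D C = \frac{U}{d}, \quad
C^\dag D^\dag D C = R^\dag D^\dag D R = \frac{\id}{d}.
\end{equation}
This representation, and the use of gates that depend nonlinearly on a
queried entry, are taken from \cite{BPHK, Li_Wang, Low_MQSP, BRSL}.
Those algorithms use only upper bounds on the second moments in
equation \ref{moments}. They reach the desired output through an
approximation, for example of a matrix inverse or of the action of a
transducer \cite{BJY}. We instead use the exact values, and prescribe
the state of the computer after every step. As in the semidefinite
descriptions of query algorithms \cite{BSS, Belovs_Yolcu}, we check
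that each step is possible by comparing Gram matrices, which here are
only $2 \times 2$.

Fix the input $\ket{\psi}$ and let
\[
p = C\ket{\psi}, \qquad q = RU\ket{\psi}.
\]
Our task is to turn $p$ into $q$. Clearly $\Pi_C p = p$ and
$\Pi_R q = q$. Equation \ref{moments} and $U^\dag U = \id$ give
\begin{equation}
\label{closure}
\begin{aligned}
\Pi_C D^\dag q &= \Pi_C D^\dag D p = p/d, \\
\Pi_R D p &= \Pi_R D^\dag D q = q/d.
\end{aligned}
\end{equation}
The algorithm will be exact because it applies the two reflections
only to linear combinations of these vectors.

We add a three-qubit register, and refer to its basis states as
channels. A vector supported on channels $0,1,\ldots$ is written as
the list of its components in those channels. For example,
$\xi=(p,q)$ means $p \otimes \ket{0} + q \otimes \ket{1}$. If $E(u)$
is a matrix acting on channels, defined for complex $u$ with
$|u| \leq 1$, we write
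\[
\widehat{E} = \sum_{i,j} \ket{i,j}\bra{i,j} \otimes E(U_{ij}).
\]
When $E(u)$ is unitary, $\widehat{E}$ takes two queries: one computes
$U_{ij}$, applies $E(U_{ij})$, and uncomputes $U_{ij}$.

Let $T = \lceil 20\sqrt{d}\, \rceil + 50$. For integers
$10 \leq t \leq T$, put $\tau = t/T$ and
\begin{equation}
\label{schedule}
\begin{gathered}
b_t = \frac{d\tau^2}{8}, \qquad c_t = \frac{\tau^4}{4}, \qquad
f_t = \frac{d\tau^6}{8}, \\
a_t = \frac{3}{4} - c_t - \frac{b_t+f_t}{d}.
\end{gathered}
\end{equation}
Note that $1/4 \leq a_t \leq 3/4$. Define the positive definite matrix
\[
G_t(u) = \left[ \begin{array}{cc}
a_t + b_t|u|^2 & 0 \\ 0 & c_t + f_t|u|^2 \end{array} \right].
\]
The state we prescribe at time $t$ is
\begin{equation}
\label{state}
\Psi_t = \widehat{G}_t^{1/2} \xi.
\end{equation}
By equation \ref{moments} its squared norm is
$a_t + c_t + (b_t+f_t)/d = 3/4$ at all times. At $t=10$ the vector $q$
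appears with amplitude $O(1/d)$, which is small enough to be produced
directly. At $t=T$ it appears with amplitude at least $1/2$.

We first show how to map $\Psi_t$ to $\Psi_{t+1}$ with eight queries.
Write $\Delta a = a_{t+1}-a_t$, and similarly for $b$, $c$, and $f$.
Set
\[
g = \frac{d\,\Delta c + \Delta f}{4}, \qquad
h = \frac{\Delta b}{4}, \qquad k = \frac{\Delta f}{4},
\]
so that
\begin{equation}
\label{increments}
\Delta a = -\frac{4(g+h)}{d}, \qquad \Delta c = \frac{4(g-k)}{d}.
\end{equation}
Let $\mu = 1/5$ and $\nu = \tau^2/4$. We define $2 \times 2$ matrices
$F_+(u)$ and $F_-(u)$ by their action on $(x,y) \in \mathbb{C}^2$,
\[
F_\pm(u) \left[ \begin{array}{c} x \\ y \end{array} \right] =
\left[ \begin{array}{c} \mu x \pm X \\ \nu y \pm Y \end{array} \right],
\]
where
\begin{equation}
\label{XY}
\begin{aligned}
\mu X &= -g\Big(\bar{u}y - \frac{x}{d}\Big)
         - h\Big(|u|^2 - \frac{1}{d}\Big)x, \\
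\nu Y &= g\Big(ux - \frac{y}{d}\Big)
         - k\Big(|u|^2 - \frac{1}{d}\Big)y.
\end{aligned}
\end{equation}

These matrices have three properties. First, substitute $u=U_{ij}$,
$x=p_{ij}$, and $y=q_{ij}$. As a vector indexed by $(i,j)$, $X$ is
then a linear combination of $D^\dag q - p/d$ and $D^\dag Dp - p/d$.
Thus $\Pi_C X = 0$ by equation \ref{closure}, and likewise
$\Pi_R Y = 0$. Therefore
\begin{equation}
\label{reflect}
\left[ \begin{array}{cc} 2\Pi_C-\id & 0 \\ 0 & 2\Pi_R-\id
\end{array} \right] \widehat{F}_+ \xi = \widehat{F}_- \xi.
\end{equation}
Second, the quadratic form of $F_-^\dag F_- - F_+^\dag F_+$ is
$-4\,\re(\mu \bar{x} X + \nu \bar{y} Y)$. Its two cross terms,
$4g\,\re(\bar{x}\bar{u}y)$ and $-4g\,\re(\bar{y}ux)$, cancel. What
remains is
\[
\Big(4h|u|^2 - \frac{4(g+h)}{d}\Big)|x|^2 +
\Big(4k|u|^2 + \frac{4(g-k)}{d}\Big)|y|^2.
\]
By equation \ref{increments}, this says that
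\begin{equation}
\label{gram}
F_-^\dag F_- - F_+^\dag F_+ = G_{t+1} - G_t.
\end{equation}
Third, for all $|u| \leq 1$,
\begin{equation}
\label{positive}
F_+^\dag F_+ \leq \tfrac{3}{4}\, G_t.
\end{equation}
This is an elementary estimate, given in appendix \ref{estimates}. It
is the reason for the exponents in equation \ref{schedule} and for
taking $T$ of order $\sqrt{d}$.

By equation \ref{positive}, the positive square root
$S = (G_t - F_+^\dag F_+)^{1/2}$ exists. By equation \ref{gram} we
also have $S^2 = G_{t+1} - F_-^\dag F_-$. Hence both of the
$4 \times 2$ matrices
\[
V_+ = \left[ \begin{array}{c} F_+ \\ S \end{array} \right] G_t^{-1/2},
\qquad
V_- = \left[ \begin{array}{c} F_- \\ S \end{array} \right] G_{t+1}^{-1/2}
\]
are isometries for every $u$. We regard them as maps from channels
$0,1$ to channels $2,3,4,5$. Much as in equation \ref{dilation}, let
\[
Z_\pm = \left[ \begin{array}{cc} 0 & V_\pm^\dag \\
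V_\pm & \id - V_\pm V_\pm^\dag \end{array} \right],
\]
extended by the identity on the two unused channels. Each $Z_\pm$ is
Hermitian, squares to the identity, and exchanges $(z,0)$ with
$(0,V_\pm z)$ for every $z \in \mathbb{C}^2$.

One step of the algorithm consists of three operations. We apply
$\widehat{Z}_+$. We then apply $2\Pi_C-\id$ in channel $2$ and
$2\Pi_R-\id$ in channel $3$. Lastly we apply $\widehat{Z}_-$. By
equation \ref{reflect}, the effect is
\begin{equation}
\label{step}
\begin{aligned}
(\Psi_t,0,0) &\to (0,\widehat{F}_+\xi,\widehat{S}\xi) \\
&\to (0,\widehat{F}_-\xi,\widehat{S}\xi)
 = (0,\widehat{V}_-\Psi_{t+1}) \\
&\to (\Psi_{t+1},0,0).
\end{aligned}
\end{equation}
The step is unitary, does not depend on $\ket{\psi}$, and uses eight
queries. (To restrict a reflection to one channel, it suffices to
control the gates between the oracle and its inverse.)

It remains to start and finish the process. For this we apply four
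contractions, each with its own flag qubit. A contraction $K$ is the
block of the unitary
\begin{equation}
\label{flag}
\left[ \begin{array}{cc} K & (\id-KK^\dag)^{1/2} \\
(\id-K^\dag K)^{1/2} & -K^\dag \end{array} \right]
\end{equation}
in which the flag starts and ends in $\ket{0}$. This unitary takes two
queries if $K$ has the form $\widehat{E}$, or if $K$ applies $\Pi_R$
in one channel. No other gate touches the flag, so we need only follow
the component in which all flags are zero.

To start, we apply $C$ and rotate the channel register to obtain
$(\sqrt{7/8}\,p,\ \sqrt{1/8}\,p)$. In channel $1$ we apply $D$ and
then $\Pi_R$. By equation \ref{closure} this gives
$(\sqrt{7/8}\,p,\ \sqrt{1/8}\,q/d)$. We now obtain $\Psi_{10}$ by
applying $\widehat{E}$ with
\begin{equation}
\label{seed}
E(u) = G_{10}(u)^{1/2} \left[ \begin{array}{cc}
\sqrt{8/7} & 0 \\ 0 & \sqrt{8}\,d \end{array} \right],
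\end{equation}
which is shown to be a contraction in appendix \ref{estimates}.

To finish at time $t$, we apply $\widehat{E}$ with
$E(u) = \sqrt{c_t}\,\ket{0}\bra{1}\,G_t(u)^{-1/2}$. This is a
contraction because $c_t + f_t|u|^2 \geq c_t$. It leaves
$\sqrt{c_t}\,q = \sqrt{c_t}\,RU\ket{\psi}$ in channel $0$. We run the
circuit for $R$ backwards and swap the two index registers.
Altogether we have built a circuit $W_t$, making $8t+O(1)$ queries,
such that
\begin{equation}
\label{block}
(\bra{0} \otimes \id)\, W_t\, (\ket{0} \otimes \id)
= \frac{t^2}{2T^2}\, U,
\end{equation}
where $\ket{0}$ now stands for all of the ancillas.

At $t=T$ this block is exactly $U/2$, so one round of oblivious
amplitude amplification \cite{BCCKS} completes the construction.
Explicitly, let $P = \ket{0}\bra{0} \otimes \id$ and
\[
\mathcal{A} = -W_T (\id-2P) W_T^\dag (\id-2P) W_T.
\]
With $B = PW_TP = \ket{0}\bra{0} \otimes U/2$, expanding the product
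gives
\[
P \mathcal{A} P = 3B - 4BB^\dag B = \ket{0}\bra{0} \otimes U.
\]
Since $\mathcal{A}$ and $U$ both preserve norms, no amplitude leaves
the range of $P$. This proves equation \ref{main}, with $24T+O(1)$
queries.

The result concerns oracles for the entries of $U$. A different
problem arises if one may design a Boolean oracle holding arbitrary
precomputed information about $U$ \cite{Rosenthal}. In that setting a
recent preprint achieves constant error with $\poly(n)$ queries
\cite{Synthesis}, but does not give an efficient way to construct the
oracle. The oracles used here can be built with polynomial overhead
whenever $U$ is sparse and row- and column-computable in the sense of
\cite{Jordan_Wocjan}.

\section{Applications}

Taking $d=N$ makes the location oracles trivial. Thus any $N \times N$
unitary can be implemented exactly with $O(\sqrt{N})$ queries to its
entries. Berry and Childs \cite{Berry_Childs} asked whether
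implementing a unitary requires more queries than preparing a state.
Up to a constant factor it does not, at any precision.

We next consider products of sparse unitaries, quantum Turing
machines, and block encodings. We also show that the result does not
extend from unitaries to general matrices of norm at most one.

\subsection{Products of Sparse Unitaries}
\label{products}

In the sparse unitary model of \cite{Jordan_Wocjan}, a computation is
a product of $m$ sparse unitaries, such as the steps of a discrete
time quantum walk. If each factor is implemented using equation
\ref{previous} with error $\epsilon/m$, the cost per factor grows with
both $m$ and $1/\epsilon$. Our circuits have no error to accumulate,
so a product of $m$ $d$-sparse unitaries takes $O(m\sqrt{d})$ queries.

For $2 \leq d \leq N/2$ this is optimal even if a small constant error
is allowed. As in \cite{Low, BPHK}, the reason is that such a product
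can compute the parity of $m$ searches. For $x \in \{0,1,-1\}^d$,
define the $d \times d$ circulant matrix
\begin{equation}
\label{circulant}
A(x)_{ij} = x_{(i-j) \bmod d}.
\end{equation}
If $x$ has exactly one nonzero entry $\sigma$, then $A(x)$ is unitary,
and the uniform superposition $\ket{s}$ is an eigenvector with
eigenvalue $\sigma$. Take $m$ such strings, and extend each $A(x)$ by
the identity to dimension $N$. The location oracles can be chosen
independently of the strings. Applying the product to an equal
superposition of $\ket{s}$ and a basis state from the identity block
reveals the product of the $m$ signs.

We use Ambainis' adversary bound \cite{Ambainis}. Suppose inputs with
different answers are related so that each has at least $w$ partners.
Let $l_{x,i}$ count the partners of $x$ that differ from it at
position $i$. If $l_{x,i}\, l_{y,i} \leq l$ whenever partners $x,y$
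differ at $i$, then $\Omega(w/\sqrt{l})$ queries are needed. Here we
relate two inputs if one is obtained from the other by moving the
nonzero entry of one string to a new position and reversing its sign.
Then $w = m(d-1)$ and $l = d-1$, which gives $\Omega(m\sqrt{d})$.

\subsection{Quantum Turing Machines}

Consider a quantum Turing machine \cite{Bernstein_Vazirani} with head
states $Q$ and alphabet $\Sigma$, run for $m \geq 1$ steps. Only
$2m+1$ cells can be reached, so as in \cite{Molina_Watrous} we may
close the tape into a loop, say of $2m+3$ cells. The transition matrix
on the loop is exactly unitary. Indeed, the images of two
configurations can overlap only if their heads are within two cells of
each other and their tapes agree away from the heads. On a loop of at
least five cells, that overlap is the same as on the infinite tape.
The truncation error analyzed in \cite{Jordan_Wocjan} therefore does
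not arise.

Each configuration has $d = 2|Q||\Sigma|$ possible successors and as
many possible predecessors, indexed by a state, a symbol, and a
direction. These lists do not depend on the transition amplitudes, and
each listed entry is one such amplitude. Hence $m$ steps can be
simulated exactly with $O(m\sqrt{|Q||\Sigma|})$ queries to the table
of $2|Q|^2|\Sigma|^2$ transition amplitudes.

\subsection{Block Encodings}

A circuit $W$ is a block encoding of $U$ with normalization $\alpha$
if $(\bra{0} \otimes \id) W (\ket{0} \otimes \id) = U/\alpha$.
Amplifying the standard encoding \cite{GSLW} gives normalization
$\alpha$ with $O(d/\alpha)$ queries. We show that for $d$-sparse
unitaries and all $1 \leq \alpha \leq d$ the optimal number of queries
is
\begin{equation}
\label{tradeoff}
\Theta\big(\sqrt{d/\alpha}\big).
\end{equation}

For $\alpha \geq 2$, take
$t = \max\{10, \lceil T\sqrt{2/\alpha}\,\rceil\}$ in equation
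\ref{block}. The coefficient of $U$ is then at least $1/\alpha$, and a
rotation of one more flag qubit lowers it to exactly $1/\alpha$. This
takes $O(t) = O(\sqrt{d/\alpha})$ queries. For $\alpha < 2$ we use
$\mathcal{A}$ in place of $W_t$.

For the lower bound we use the polynomial method \cite{Beals}. Suppose
each entry returned by $O_U$ depends on at most one bit of
$y \in \{0,1\}^d$, and the location oracles are fixed. After $M$
queries every amplitude is a polynomial in $y$ of degree at most $M$.
Its average over strings of Hamming weight $w$ is a polynomial in $w$
of degree at most $M$. We also use the following bound of Ehlich and
Zeller and of Rivlin and Cheney, in the form given in
\cite{Nisan_Szegedy}. If a real polynomial $\phi$ satisfies
$|\phi(w)| \leq 1$ for $w = 0,1,\ldots,d$, and $|\phi'| \geq \eta$
somewhere in $[0,d]$, then its degree is at least
$\sqrt{\eta d/(\eta+2)}$.

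Let $W$ make $M$ queries and encode $U/\alpha$ to within
$1/(2\alpha)$ for every $d$-sparse unitary $U$. Run it on the matrices
$A(\pm y)$ of equation \ref{circulant}, extended by the identity. The
circuit is unitary even when these matrices are not. Let
$\phi_\pm(w)$ be the average of $\re \bra{0,s} W \ket{0,s}$ over
strings of weight $w$. Then $|\phi_\pm(w)| \leq 1$ at the integers
$0,\ldots,d$, and $\phi_+(0) = \phi_-(0)$. At weight one the matrices
are unitary, so $\phi_\pm(1)$ is within $1/(2\alpha)$ of
$\pm 1/\alpha$. One of the two polynomials must therefore change by at
least $1/(2\alpha)$ between $0$ and $1$. Hence
$M \geq \sqrt{d/(1+4\alpha)}$, which proves equation \ref{tradeoff}.

\subsection{Nonunitary Matrices}

Sparse matrices of norm at most one have approximate block encodings
with constant normalization and $O(\sqrt{d}\,L)$ queries \cite{BPHK}.
For these matrices the dependence on precision cannot be removed. An
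exact block encoding with normalization $1 \leq \alpha < \sqrt{d}$
requires at least $d/(2\alpha^2)$ queries.

To see this, let $\kappa = \lceil d/\alpha^2 \rceil - 1 \geq 1$.
Consider the matrix whose first column begins with $y/\sqrt{\kappa}$,
for $y \in \{0,1\}^d$, and whose other entries vanish. It has norm at
most one when $y$ has weight at most $\kappa$. Apply an exact
$M$-query block encoding to the first basis state. Let $\phi(w)$ be
the probability that the ancillas return to zero, averaged over
strings of weight $w$. This polynomial has degree at most $2M$. It
equals $w/(\kappa\alpha^2)$ at the $\kappa+1 \geq 2$ points
$w = 0,\ldots,\kappa$. It differs from that linear function at $w=d$,
where the latter exceeds one. Thus
$2M \geq \kappa+1 \geq d/\alpha^2$.

\section{Conclusion}

The number of queries needed to implement a $d$-sparse unitary is
$\Theta(\sqrt{d})$, whether one allows a small constant error or no
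error at all. This removes the remaining dependence on precision from
the bounds of \cite{BPHK, Li_Wang, Low_MQSP, BRSL}, and improves the
exact case quadratically. Together with the lower bound of
\cite{BRSL}, it shows that implementing sparse unitaries is strictly
easier at high precision than the general simulation problem to which
it was reduced in \cite{Jordan_Wocjan}.

We have not optimized the constant factor, and the number of
non-oracle gates still depends on the precision. We have also relied
on the standard assumption that the location oracles act in place. Two
natural questions are what happens without that assumption, and
whether sparse isometries with unknown row norms can be implemented
exactly at the same cost.

\appendix

\section{Estimates for the Schedule}
\label{estimates}

Here we prove equation \ref{positive} and check that equation
\ref{seed} defines a contraction. We use $T \geq 70$,
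$T^2 \geq 400d$, and $10 \leq t < T$.

When $t$ increases by one, $\tau^j$ increases by
\[
\frac{\tau^{j-1}}{T}\; t \left[ \left(1+\frac{1}{t}\right)^j - 1 \right].
\]
By the binomial theorem, $t[(1+1/t)^j-1]$ decreases with $t$. At
$t=10$ it is less than $3$, $5$, and $8$ for $j=2$, $4$, and $6$
respectively. Since $\tau \leq 1$, the nonnegative numbers $g,h,k$
satisfy
\begin{equation}
\label{ghk}
h \leq \frac{3d\tau}{32T}, \qquad
k \leq \frac{d\tau^5}{4T}, \qquad
g \leq \frac{9d\tau^3}{16T}.
\end{equation}
Also $0 \leq \Delta c/c_t \leq 5/t \leq 1/2$.

Collecting terms in equation \ref{XY} gives
\begin{align*}
\mu x + X &= \mu' x - \frac{h}{\mu}|u|^2 x - \frac{g}{\mu}\bar{u}y, \\
\nu y + Y &= \nu' y - \frac{k}{\nu}|u|^2 y + \frac{g}{\nu}ux,
\end{align*}
where
\[
\mu' = \mu + \frac{g+h}{\mu d}, \qquad \nu' = \nu - \frac{g-k}{\nu d}.
\]
Each right-hand side has three terms. By the Cauchy--Schwarz
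inequality and $|u|^4 \leq |u|^2$,
\begin{align}
&\tfrac{1}{3} \left( |\mu x + X|^2 + |\nu y + Y|^2 \right) \nonumber \\
&\quad \leq \left[ \mu'^2 + \left( \frac{h^2}{\mu^2}
   + \frac{g^2}{\nu^2} \right) |u|^2 \right] |x|^2 \nonumber \\
&\qquad + \left[ \nu'^2 + \left( \frac{g^2}{\mu^2}
   + \frac{k^2}{\nu^2} \right) |u|^2 \right] |y|^2. \label{four}
\end{align}
It suffices to bound the four coefficients in equation \ref{four} by
$a_t/4$, $b_t/4$, $c_t/4$, and $f_t/4$.

By equation \ref{ghk},
\[
0 < \mu' \leq \frac{1}{5} + \frac{105}{32T} < \frac{1}{4},
\]
so $\mu'^2 \leq 1/16 \leq a_t/4$. Since $\nu^2 = c_t/4$, equation
\ref{increments} gives $\nu' = \nu(1-\Delta c/c_t)$, so
$\nu'^2 \leq c_t/4$. For the other two coefficients,
\begin{align*}
\frac{h^2}{\mu^2} + \frac{g^2}{\nu^2}
&\leq \left[ \Big(\frac{15}{32}\Big)^2 + \Big(\frac{9}{4}\Big)^2 \right]
\frac{d^2\tau^2}{T^2} \\
&\leq \frac{6d\tau^2}{400} < \frac{d\tau^2}{32} = \frac{b_t}{4}, \\
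\frac{g^2}{\mu^2} + \frac{k^2}{\nu^2}
&\leq \left[ \Big(\frac{45}{16}\Big)^2 + 1 \right]
\frac{d^2\tau^6}{T^2} \\
&\leq \frac{9d\tau^6}{400} < \frac{d\tau^6}{32} = \frac{f_t}{4}.
\end{align*}
This proves equation \ref{positive}.

At $t=10$ we have $\tau^2 \leq 1/(4d)$. Therefore
\begin{align*}
a_{10} + b_{10} &\leq \frac{3}{4} + \frac{1}{32} < \frac{7}{8}, \\
c_{10} + f_{10} &\leq \frac{1}{64d^2} + \frac{1}{512d^2} < \frac{1}{8d^2}.
\end{align*}
Thus both diagonal entries of the matrix in equation \ref{seed} lie in
$[0,1]$ whenever $|u| \leq 1$.

\section{Finite Precision and Gate Count}
\label{precision}

Suppose that $O_U$ returns a number within $\delta$ of $U_{ij}$. The
rounded matrix need not be unitary. We replace each returned number by
the nearest point of the unit disc, which does not increase its error,
and run the circuit of section \ref{algorithm} unchanged.

The entries affect this circuit only through $O(\sqrt{d})$ gates
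$\widehat{E}$, where $E(u)$ is a unitary on at most four qubits. It is
either $Z_\pm$ or a matrix of the form \ref{flag}. The entries of
$G_t$ and $F_\pm$ are polynomials in $u$ and $\bar{u}$ of degree at
most two, with coefficients $O(d)$. The matrix $G_t$ is diagonal, with
entries at least $c_{10} = \Omega(d^{-2})$. Hence $F_\pm$ and
$G_t^{\pm 1/2}$ have norms and Lipschitz constants $\poly(d)$ on the
unit disc, and so do expressions formed from them and $u$ by a bounded
number of sums, products, and adjoints. The only other ingredients of
$E(u)$ are square roots of such expressions, which occur in $S$ and in
equation \ref{flag}. Positive semidefinite matrices satisfy
$\|A^{1/2}-B^{1/2}\| \leq \|A-B\|^{1/2}$ \cite{Bhatia}. It follows
that
\[
\|E(u) - E(u')\| \leq \poly(d)\, |u-u'|^{1/2}.
\]

Since $\widehat{E}$ is a direct sum over $(i,j)$, rounding changes it
by at most $\poly(d)\sqrt{\delta}$ in operator norm. The value
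register is still uncomputed exactly. Errors in a product of unitaries
add, so the whole circuit changes by at most $\poly(d)\sqrt{\delta}$.
This is below $\epsilon/2$ for some $\delta = \epsilon^2/\poly(d)$,
that is, with $O(\log(d/\epsilon))$ bits per entry.

Given the rounded entry, the matrix elements of $E(u)$ follow from a
constant number of arithmetic operations and square roots. Thus the
gate between the two calls to $O_U$ is block diagonal, with
efficiently computable blocks of constant size, and acts on
$O(\log(d/\epsilon))$ qubits. Such a unitary can be implemented to
error $\eta$ with a number of gates polynomial in the number of qubits
and $\log(1/\eta)$ \cite{Aharonov_Tashma}. We take $\eta$ to be a
small multiple of $\epsilon/\sqrt{d}$, at a cost of
$\polylog(d/\epsilon)$ gates. The same cost covers preparing a uniform
superposition of $d$ basis states to this accuracy. Each test for the
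all-zero state and each swap of the index registers takes $O(n)$
gates. There are $O(\sqrt{d})$ operations of these kinds, so the total
error is at most $\epsilon$ and the number of gates is
$O(\sqrt{d}\,[n+\polylog(d/\epsilon)])$. The number of queries is
unchanged.

\begin{thebibliography}{99}

\bibitem{Berry_Childs}
D.~W. Berry and A.~M. Childs, \emph{Black-box Hamiltonian simulation
and unitary implementation}, Quantum Inf. Comput. \textbf{12}, 29
(2012), arXiv:0910.4157.

\bibitem{Low}
G.~H. Low, \emph{Hamiltonian simulation with nearly optimal dependence
on spectral norm}, in Proc. 51st STOC (2019), p.~491,
arXiv:1807.03967.

\bibitem{BRSL}
D.~W. Berry, A.~S. Rawat, S.~Simon, and G.~H. Low, \emph{Root-sparsity
scaling for Hamiltonian simulation, differential equations and
linear-system solvers}, arXiv:2610.02939 (2026).

\bibitem{Jordan_Wocjan}
S.~P. Jordan and P.~Wocjan, \emph{Efficient quantum circuits for
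arbitrary sparse unitaries}, Phys. Rev. A \textbf{80}, 062301 (2009),
arXiv:0904.2211.

\bibitem{BPHK}
C.~Bravo-Prieto, A.~W. Harrow, and R.~Kothari, \emph{An optimal
quantum linear systems algorithm}, arXiv:2609.35660 (2026).

\bibitem{Li_Wang}
Z.~Li and C.~Wang, \emph{Sparse Hamiltonian simulation with optimal
dependence on the maximum column Euclidean norm}, arXiv:2610.02030
(2026).

\bibitem{Low_MQSP}
G.~H. Low, \emph{Multivariate quantum signal processing},
arXiv:2610.01125 (2026).

\bibitem{GSLW}
A.~Gily\'en, Y.~Su, G.~H. Low, and N.~Wiebe, \emph{Quantum singular
value transformation and beyond}, in Proc. 51st STOC (2019), p.~193.

\bibitem{BCCKS}
D.~W. Berry, A.~M. Childs, R.~Cleve, R.~Kothari, and R.~D. Somma,
\emph{Exponential improvement in precision for simulating sparse
Hamiltonians}, in Proc. 46th STOC (2014), p.~283.

\bibitem{Grover_states}
L.~K. Grover, \emph{Synthesis of quantum superpositions by quantum
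computation}, Phys. Rev. Lett. \textbf{85}, 1334 (2000).

\bibitem{BHMT}
G.~Brassard, P.~H{\o}yer, M.~Mosca, and A.~Tapp, \emph{Quantum
amplitude amplification and estimation}, Contemp. Math. \textbf{305},
53 (2002).

\bibitem{BJY}
A.~Belovs, S.~Jeffery, and D.~Yolcu, \emph{Taming quantum time
complexity}, Quantum \textbf{8}, 1444 (2024).

\bibitem{BSS}
H.~Barnum, M.~Saks, and M.~Szegedy, \emph{Quantum query complexity and
semi-definite programming}, in Proc. 18th IEEE Conference on
Computational Complexity (2003), p.~179.

\bibitem{Belovs_Yolcu}
A.~Belovs and D.~Yolcu, \emph{One-way ticket to Las Vegas and the
quantum adversary}, arXiv:2301.02003 (2023).

\bibitem{Rosenthal}
G.~Rosenthal, \emph{Query and depth upper bounds for quantum unitaries
via Grover search}, Quantum \textbf{10}, 2144 (2026).

\bibitem{Synthesis}
OpenAI, \emph{Polynomial-time unitary synthesis from a Boolean
oracle}, preprint, github.com/openai/math (2026).

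\bibitem{Ambainis}
A.~Ambainis, \emph{Quantum lower bounds by quantum arguments},
J. Comput. Syst. Sci. \textbf{64}, 750 (2002).

\bibitem{Bernstein_Vazirani}
E.~Bernstein and U.~Vazirani, \emph{Quantum complexity theory}, SIAM
J. Comput. \textbf{26}, 1411 (1997).

\bibitem{Molina_Watrous}
A.~Molina and J.~Watrous, \emph{Revisiting the simulation of quantum
Turing machines by quantum circuits}, Proc. R. Soc. A \textbf{475},
20180767 (2019).

\bibitem{Beals}
R.~Beals, H.~Buhrman, R.~Cleve, M.~Mosca, and R.~de~Wolf,
\emph{Quantum lower bounds by polynomials}, J. ACM \textbf{48}, 778
(2001).

\bibitem{Nisan_Szegedy}
N.~Nisan and M.~Szegedy, \emph{On the degree of Boolean functions as
real polynomials}, Comput. Complexity \textbf{4}, 301 (1994).

\bibitem{Bhatia}
R.~Bhatia, \emph{Matrix Analysis} (Springer, 1997), section X.1.

\bibitem{Aharonov_Tashma}
D.~Aharonov and A.~Ta-Shma, \emph{Adiabatic quantum state generation
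and statistical zero knowledge}, in Proc. 35th STOC (2003), p.~20.

\end{thebibliography}

\end{document}
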